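# T-even TMDs of pseudo-scalar mesons up to twist-4 beyond the Wandzura–Wilczek approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sets of T-even transverse momentum-dependent distributions (TMDs) $f_1$, $e$, $f^\perp$, $f_3$ of a spin-0 meson that arise from a covariant, positive quark correlator without gauge link. No Fock truncation or Wandzura–Wilczek (WW) approximation is made. We obtain the complete set of pointwise inequalities among the four TMDs, and a necessary and sufficient condition on the parton distribution function (PDF). For every allowed PDF we give in closed form the TMDs of least transverse momentum. With constituent masses as spectator thresholds, the pion $f^\perp$ is at most 15% of its WW value in the light-cone quark model and at most 5% in the light-front holographic model. Two valence quarks then cannot carry all the momentum of the pion. The published TMDs of these models cannot be repaired by changing only their higher-twist parts. We construct covariant, positive pion and kaon TMDs that contain the model distributions as a component. One such set obeys the twist-4 sum rule at the physical meson mass without a zero mode.

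## I. INTRODUCTION

Higher-twist TMDs probe the interaction that binds a quark in a hadron. A spin-0 meson has four T-even TMDs: $f_1$ at twist-2, $e$ and $f^\perp$ at twist-3, and $f_3$ at twist-4. Puhan et al. [1] computed them for the pion and kaon in the light-cone quark model (LCQM) and the light-front holographic model (LFHM). They set the Wilson line to unity and took $f_1$ from a valence wave function. The other three TMDs followed from the WW relations, and the positivity tests were $f_1\ge0$ and $f_3\ge0$.

Lorcé, Pasquini and Schweitzer [2, 3] had found that such valence truncations violate the twist-4 sum rule and the quark-model Lorentz-invariance relation (qLIR). They also noticed that the pion PDF of the covariant spectator model peaks at $x=0$ and does not saturate the momentum sum rule. The twist-4 sum rule was later recovered for the pion [4] and kaon [5] by replacing the meson mass with the invariant mass of the constituents inside the integrals. Twist-3 TMDs beyond the WW approximation have been computed numerically in basis light-front quantization [6, 7] and from the Bethe–Salpeter equation [8]. Each of these works treats a particular model. To our knowledge, the set of TMDs that covariance and positivity allow has not been determined.

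Our method builds on two known ideas. The first is to read the correlator as a positive matrix, as was done at leading twist in Ref. [9]. The second is to use rotational symmetry in the rest frame, as in the covariant parton model [10–14]. For on-shell massless quarks, that symmetry fixes the TMD from the PDF and restricts it to $\mathbf k_\perp^2\le x(1-x)M^2$ [11–13].

In this work we combine these ideas for quarks of arbitrary virtuality, with a mass threshold for the spectators. This gives the general solution for the four TMDs and optimal bounds on the terms dropped in Ref. [1]. It also shows that the two spectator-model features seen in Ref. [3] have a model-independent origin.

In Sec. II we derive the general solution, the inequalities and the sum rules, and apply them to the two models. Section III evaluates the bounds for the pion and kaon. Section IV concludes.

## II. METHODOLOGY

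### A. Transverse momentum-dependent parton distributions

We use $k^\pm=k^0\pm k^3$ and $x=k^+/P^+$, and $M$ is always the physical meson mass. Antiquarks are described by the charge-conjugate field, so $0<x<1$ throughout. With unit Wilson line the correlator is

$$
\Phi_{ij}(k,P)=\sum_X\delta^4(P-k-P_X)\,\langle X|\psi_i(0)|P\rangle\langle P|\bar\psi_j(0)|X\rangle . \tag{1}
$$

Let $S=\frac14\mathrm{Tr}\,\Phi$ and $V^\mu=\frac14\mathrm{Tr}\,\gamma^\mu\Phi$. The TMDs are defined by

$$
\int dk^-\,\big(V^+,\,S,\,V^j,\,V^-\big)=\Big(f_1,\ \frac{M}{P^+}e,\ \frac{k_\perp^j}{P^+}f^\perp,\ \frac{M^2}{(P^+)^2}f_3\Big). \tag{2}
$$

Thus $f_3=2f_4$ in the notation of Refs. [2, 3], and the twist-4 sum rule reads $\int dx\,f_3=\int dx\,f_1$. We abbreviate $y=1-x$ and $\tau=\mathbf k_\perp^2/M^2$. The interaction-dependent terms are defined by

$$
xe=x\tilde e+\frac{m_q}{M}f_1,\qquad xf^\perp=x\tilde f^\perp+f_1,\qquad x^2f_3=x^2\tilde f_3+\Big(\tau+\frac{m_q^2}{M^2}\Big)f_1 . \tag{3}
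$$

The WW approximation drops the tilde terms.

We call a correlator **admissible** if it has the following three properties. They are required only for $k^0+|\vec k|>0$, since other momenta never have $k^+>0$.

1. *Covariance.* $\Phi$ is a covariant function of $k$ and $P$ alone. This is the assumption behind the qLIR.
2. *Positivity.* $\Phi\gamma^0$ is positive semidefinite. This follows from Eq. (1) when the states have positive norm.
3. *Threshold.* $P-k$ lies in the forward cone and $(P-k)^2\ge m_X^2>0$.

In a constituent model $m_X$ is the spectator mass $m_{\bar q}$. We write $r=m_X/M$. We assume that the TMDs exist, possibly as measures, and that $f_1$ is integrable away from $x=0$.

The Hermitian matrices $\gamma^0\gamma^i$ and $\gamma^0$ anticommute and square to one. Positivity therefore implies

$$
V^0\ge\sqrt{\vec V^{\,2}+S^2}. \tag{4}
$$

Conversely, if Eq. (4) holds then $\Phi=S+\gamma\cdot V$ is positive.

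In the meson rest frame we label the quark momentum by

$$
a=1-\frac{k^0+|\vec k|}{M},\qquad b=1-\frac{k^0-|\vec k|}{M}. \tag{5}
$$

Since $(P-k)^2=M^2ab$, the relevant region is $0<a<1$, $b\ge a$, $ab\ge r^2$.

**Result 1 (general solution).** *The TMDs of admissible correlators are exactly those of the form*

$$
\begin{pmatrix}f_1\\ e\\ f^\perp\\ f_3\end{pmatrix}
=\frac1\pi\int\delta\big(\mathbf k_\perp^2-M^2(y-a)(b-y)\big)
\begin{pmatrix}(b-y)\,d\mu_++(y-a)\,d\mu_-\\ (b-a)\,d\mu_0\\ d\mu_+-d\mu_-\\ (y-a)\,d\mu_++(b-y)\,d\mu_-\end{pmatrix}, \tag{6}
$$

*where $\begin{pmatrix}\mu_+&\mu_0\\ \mu_0&\mu_-\end{pmatrix}$ is a real positive semidefinite measure on that region. If $r<1$, the edge $a=b$ is treated separately. It adds $h(y)\,\delta^2(\mathbf k_\perp)$ to $f_1$ and $f_3$, and at most as much to $|e|$, with any $h\ge0$ supported on $y\ge r$.*

*Proof.* Rotational symmetry gives $V^\mu=U_+(1,\hat k)+U_-(1,-\hat k)$, where $U_\pm$ and $S$ depend only on $a$ and $b$. Equation (4) becomes $U_\pm\ge0$ and $S^2\le4U_+U_-$. If $\theta$ is the polar angle of $\vec k$, then

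$$
b-y=\tfrac{b-a}{2}(1+\cos\theta),\qquad y-a=\tfrac{b-a}{2}(1-\cos\theta),\qquad \tau=(y-a)(b-y). \tag{7}
$$

At fixed $(a,b)$, the variable $y$ is therefore uniform on $[a,b]$ with density $1/(b-a)$. The components of $V$ are

$$
V^\pm=U_+(1\pm\cos\theta)+U_-(1\mp\cos\theta),\qquad V^j=\frac{2(U_+-U_-)\,k_\perp^j}{M(b-a)} .
$$

We have $dx\,d^2\mathbf k_\perp dk^-=2\,d^4k/M$. Define $d\mu_\pm$ and $d\mu_0$ as the angular integrals of $2U_\pm/(b-a)^2$ and $S/(b-a)^2$ with this measure. Equation (2) then gives Eq. (6). On the edge, $\vec k=0$ and $\vec V=0$, which gives the $h$ term. Every step is reversible. ∎

Integrating the third row of Eq. (6) over transverse momentum and differentiating in $x$ gives

$$
f_3(x,\mathbf k_\perp^2)=f_1(x,\mathbf k_\perp^2)+\frac1{M^2}\frac{\partial}{\partial x}\int_{\mathbf k_\perp^2}^\infty dt\,f^\perp(x,t). \tag{8}
$$

This is the qLIR of Ref. [2] at fixed $\mathbf k_\perp$. It holds for every set constructed below.

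### B. Positivity inequalities

Fix $x$ and $\mathbf k_\perp\neq0$. The rest-frame energy $E$ of a spectator at threshold, and its labels $(a_0,b_0)$, are

$$
E=\frac{\mathbf k_\perp^2+m_X^2+y^2M^2}{2yM},\qquad a_0,\,b_0=\frac{E\mp\sqrt{E^2-m_X^2}}{M}. \tag{9}
$$

They satisfy $a_0b_0=r^2$ and $(y-a_0)(b_0-y)=\tau$. We define $\lambda=b_0-y>0$.

**Result 2 (complete inequalities).** *Admissible TMDs obey*

$$
e^2+\tau\,(f^\perp)^2\le f_1f_3, \tag{10}
$$

$$
e^2\le(f_1-\lambda f^\perp)(f_3+\lambda f^\perp), \tag{11}
$$

*and all four factors on the right are non-negative. Conversely, any four numbers with these properties are a limit of values of admissible TMDs at $(x,\mathbf k_\perp)$.*

*Proof.* On the support of the delta function in Eq. (6), put $\ell=b-y$, so that $y-a=\tau/\ell$. The product $ab=y^2-\tau+y(\ell-\tau/\ell)$ increases with $\ell$. The threshold condition is therefore equivalent to $\ell\ge\lambda$.

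The weight matrix is a sum of rank-one terms $(\mu_+,\mu_0,\mu_-)=(u^2,uv,v^2)$. Each term contributes

$$
f_1=\ell u^2+\frac\tau\ell v^2,\quad e=\Big(\ell+\frac\tau\ell\Big)uv,\quad f^\perp=u^2-v^2,\quad f_3=\frac\tau\ell u^2+\ell v^2 . \tag{12}
$$

For such a term, the Hermitian matrix with diagonal $(f_1,f_3)$ and off-diagonal entry $e+i\sqrt\tau f^\perp$ has zero determinant and non-negative trace. In addition,

$$
\begin{pmatrix}f_1-\lambda f^\perp&e\\ e&f_3+\lambda f^\perp\end{pmatrix}
=(\ell-\lambda)\begin{pmatrix}u^2&uv\\ uv&v^2\end{pmatrix}
+\Big(\lambda+\frac\tau\ell\Big)\begin{pmatrix}v^2&uv\\ uv&u^2\end{pmatrix}. \tag{13}
$$

Both matrices are positive semidefinite and remain so under summation. This proves Eqs. (10) and (11).

For the converse, fix $f_1+f_3$ and $e$, and define

$$
\varrho=\sqrt{\tfrac14(f_1+f_3)^2-e^2},\qquad \vec w=\Big(\sqrt\tau f^\perp,\ \tfrac12(f_1-f_3)\Big),\qquad \cot\frac{\theta_0}{2}=\frac{\lambda}{\sqrt\tau}.
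$$

The two inequalities become $|\vec w|\le\varrho$ and $|w_1\cot(\theta_0/2)-w_2|\le\varrho$.

With $\cot(\theta/2)=\ell/\sqrt\tau$, the terms (12) with these values of $f_1+f_3$ and $e$ give every point $\vec w=\pm\varrho(\sin\theta,\cos\theta)$ with $0<\theta\le\theta_0$. The closed convex hull of these two arcs is the part of the disc between the chords joining their ends. Those chords are $w_1\cot(\theta_0/2)-w_2=\pm\varrho$, so the hull is the region defined by the inequalities. Smooth weights concentrated near the required values of $\ell$ approximate any of its points. ∎

Equation (10) is a Cauchy–Schwarz inequality between the good and bad components of the quark field, and the WW relations saturate it. Equation (11) carries the information from covariance and the threshold. Since $\lambda>\tau/y$, it gives

$$
xf^\perp\le\frac x\lambda\,f_1\le\frac{x(1-x)M^2}{\mathbf k_\perp^2}\,f_1 . \tag{14}
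$$

The last bound does not involve $m_X$.

The identity $(1-a_0)(b_0-1)=(\tau+xr^2-xy)/y$ shows that $\lambda>x$ exactly when $\mathbf k_\perp^2>x(yM^2-m_X^2)$. At every such point with $f_1\ne0$, the WW relation $xf^\perp=f_1$ is impossible. For $m_X\ge M$ this covers all momenta, and

$$
xf^\perp\le\eta f_1,\qquad x\tilde f^\perp\le-(1-\eta)f_1,\qquad \eta=\frac12\Big(1-\sqrt{1-M^2/m_X^2}\Big). \tag{15}
$$

Indeed, $a_0<y$ gives $x/\lambda<y(1-y)/(r^2-y^2)$. This is at most $\eta$, because $\eta(r^2-y^2)-y(1-y)$ is a perfect square when $4\eta(1-\eta)r^2=1$.

### C. Parton distribution functions

Write $F(y)=\int d^2\mathbf k_\perp\,f_1(1-y,\mathbf k_\perp^2)$ for the PDF. For $0\le y<\min(r,1)$ define $R(y)=\sqrt{r^2-y^2}$ and

$$
C(y)=R(y)\int_0^y\frac{F(z)\,dz}{R(z)^3},\qquad\text{so that}\qquad F=R^2C'+yC. \tag{16}
$$

**Result 3 (allowed PDFs).** *A function $F$ is the PDF of an admissible correlator if and only if both of the following hold.*

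- *$C$ is convex and $C'(0)=0$.*
- *If $r<1$, then $F(y)\ge y\,C(r^2/y)$ for $r<y<1$.*

*Proof.* By Eq. (6), $F$ is a positive superposition of the functions $b-y$ and $y-a$ restricted to $a<y<b$, plus the edge term. For $0<s<r$ let $g_s(y)=(r^2-sy)_+\,\Theta(y-s)$, where $(z)_+=\max(z,0)$. We claim that each of these elementary functions $\phi$ can be written as

$$
\phi(y)=\int_{a\le s<r}g_s(y)\,d\rho(s)+h(y), \tag{17}
$$

with $\rho\ge0$, $h\ge0$, and $h=0$ for $y<r$.

If $a\ge r$, take $\rho=0$. If $a<r$, then $b\ge r^2/a>r$, and we assign the part of $\phi$ beyond $r^2/a$ to $h$. On $(a,r^2/a)$ the function $\phi$ is linear and non-negative. It is therefore a non-negative combination of $g_a$ and $y-a$, and only $y-a$ remains to be treated.

Use $\partial_s[(s-y)/R(s)]=(r^2-sy)/R(s)^3$. For $a<y<r^2/a$ and $s_1=\min(y,r^2/y)$, this gives

$$
\int_a^r g_s(y)\,\frac{R(a)\,ds}{R(s)^3}=y-a-R(a)\,\frac{y-s_1}{R(s_1)} . \tag{18}
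$$

The subtracted term vanishes for $y<r$ and is non-negative for $y>r$. This proves the claim.

Summing Eq. (17) gives $F=\int g_s\,d\rho+h$. Exchanging $s$ and $y$ in the derivative above shows that Eq. (16) maps $g_s$ to $(y-s)_+$. Hence $C(y)=\int(y-s)_+\,d\rho(s)$, which is convex with $C'(0)=0$. For $y>r$ we have $g_s(y)=y\,(r^2/y-s)_+$, so $F(y)-yC(r^2/y)=h(y)\ge0$.

Conversely, suppose both conditions hold. Place $d\mu_+=aC''(a)\,da$ on the curve $b=r^2/a$ and set $\mu_-=\mu_0=0$. If $r<1$, add the edge term $h=F-yC(r^2/y)$. By Eq. (16), the resulting PDF is $F$. ∎

Integrating the delta function for these weights gives, for $\mathbf k_\perp\ne0$,

$$
f^\perp_*=\frac{a_0^3\,C''(a_0)}{\pi M^2\,y\,(r^2-a_0^2)},\qquad f_{1*}=\lambda f_*^\perp,\qquad f_{3*}=\frac\tau\lambda f_*^\perp,\qquad e_*=0. \tag{19}
$$

These TMDs depend only on the PDF and the two masses, and they saturate Eqs. (10) and (11). They are also the narrowest possible at every $x$.

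**Result 4 (least transverse momentum).** *Every admissible TMD with PDF $F$ satisfies*

$$
\int_{|\mathbf k'_\perp|>|\mathbf k_\perp|}d^2\mathbf k'_\perp\,f_1(x,\mathbf k_\perp'^2)\ \ge\ (r^2-a_0y)\,C'(a_0)+y\,C(a_0)\ \ge\ \frac{r^2-a_0y}{r^2-a_0^2}\,F(a_0). \tag{20}
$$

*For $f_{1*}$ the first inequality is an equality at all $x$ and $\mathbf k_\perp\ne0$. At a jump of $C'$ or $F$, the left limit is meant.*

*Proof.* The middle expression equals $\int_{s<a_0}g_s(y)\,d\rho(s)$, which is the tail of $f_{1*}$. By Eq. (17), only elements with $a<a_0$ contribute to it, and each contributes at most its own $\phi(y)$. Such an element has $b\ge r^2/a>b_0$, so $(y-a)(b-y)>\tau$. All of its $\phi(y)$ is therefore counted on the left side.

The second inequality follows from Eq. (16), since $C\ge0$ and $y>a_0$. ∎

For $m_X\ge M$, the label $a_0$ takes every value $y'\in(0,y)$ as $\mathbf k_\perp$ varies. The left side of Eq. (20) is at most $F(y)$, so

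$$
F(y)\ge\frac{r^2-yy'}{r^2-y'^2}\,F(y')\qquad(y'<y). \tag{21}
$$

Thus a nonzero PDF cannot vanish as $x\to0$. In the limit $M\to0$ it must be non-increasing in $x$.

### D. Sum rules

In this subsection $m_X\ge M$. Let $n=\int_0^1dx\,f_1(x)$, and let $\langle\cdots\rangle$ denote the average with weight $f_1/n$. We assume that $n$ and $\langle\mathbf k_\perp^2\rangle$ are finite.

**Result 5 (moments).** *Every admissible correlator has $\langle x\rangle<\frac12$ and*

$$
\langle x\rangle\le\frac{\langle\mathbf k_\perp^2\rangle}{2\langle\mathbf k_\perp^2\rangle+m_X^2-M^2}, \tag{22}
$$

$$
M\,\Big|\int_0^1dx\,x\,e(x)\Big|\le(2\sqrt3-3)\,n\,\big\langle\mathbf k_\perp^2+4x^2M^2\big\rangle^{1/2}, \tag{23}
$$

$$
\int_0^1dx\,x^2\tilde f_3(x)\le n\Big(2\langle x^2\rangle-\frac{m_q^2}{M^2}\Big). \tag{24}
$$

*Proof.* Put $\alpha=1-a$ and $c=b-1>0$. An element of Eq. (6) covers $0<x<\alpha$ with $\tau=(\alpha-x)(x+c)$. Its weights in $f_1$ are $x+c$ for $\mu_+$ and $\alpha-x$ for $\mu_-$. The integrals of these weights against $1$, $x^2$ and $\tau$ are

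$$
\begin{aligned}
n_+&=\alpha c+\tfrac{\alpha^2}2, & s_+&=\tfrac{c\alpha^3}3+\tfrac{\alpha^4}4, & t_+&=\tfrac{c^2\alpha^2}2+\tfrac{c\alpha^3}3+\tfrac{\alpha^4}{12},\\
n_-&=\tfrac{\alpha^2}2, & s_-&=\tfrac{\alpha^4}{12}, & t_-&=\tfrac{c\alpha^3}3+\tfrac{\alpha^4}{12}.
\end{aligned} \tag{25}
$$

*Equation (22).* By Result 4, replacing $f_1$ by $f_{1*}$ preserves $\langle x\rangle$ and does not increase $\langle\mathbf k_\perp^2\rangle$. It therefore suffices to treat $\mu_+$ elements with $(1-\alpha)(1+c)=r^2$.

Such an element has mean momentum fraction $X=\alpha/2+\alpha^2/[6(2c+\alpha)]$. Its mean squared transverse momentum is $T=M^2t_+/n_+\ge M^2cX$. Moreover,

$$
c(1-2X)\ge c(1-\alpha)-\frac{\alpha^2}6=r^2-1+\alpha-\frac{\alpha^2}6>r^2-1 .
$$

Hence $X<\frac12$ and $T\ge(m_X^2-M^2)X/(1-2X)$. The last function is convex in $X$, so Jensen's inequality gives Eq. (22).

*Equation (23).* An element contributes $\frac12\alpha^2(\alpha+c)\,d\mu_0$ to $\int dx\,xe$. With $q_\pm=t_\pm+4s_\pm$, Eq. (25) gives

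$$
n_+q_-=\tfrac{\alpha^4}{3}\big(c+\tfrac\alpha2\big)\big(c+\tfrac{5\alpha}4\big)\ge\tfrac{\alpha^4}{3}\big(c+\tfrac{3\alpha}4\big)^2,
$$

$$
n_-q_+=\tfrac{\alpha^4}{4}\big(c^2+\tfrac{10}{3}c\alpha+\tfrac{13}{6}\alpha^2\big)\ge\tfrac{\alpha^4}{4}\big(c+\tfrac{4\alpha}3\big)^2 .
$$

Since $\frac{\sqrt3}4+\frac23>\frac1{\sqrt3}+\frac12$, it follows that

$$
\sqrt{n_+q_-}+\sqrt{n_-q_+}\ge\Big(\frac1{\sqrt3}+\frac12\Big)\alpha^2(\alpha+c).
$$

By the Cauchy–Schwarz inequality and $\mu_0^2\le\mu_+\mu_-$, the integral of the left side against $|d\mu_0|$ is at most $n\langle\tau+4x^2\rangle^{1/2}$. This gives Eq. (23).

*Equation (24).* We have $\int dx\,x^2f_3=\int(s_-\,d\mu_++s_+\,d\mu_-)$. Since $s_+=t_-+2s_-$ and $s_-\le t_++2s_+$, this is at most $n\langle\tau+2x^2\rangle$. Equation (3) completes the proof. ∎

A single threshold element attains Eq. (22) as $M\to0$. The constant in Eq. (23) is approached by a single rank-one element with $c/\alpha\to\infty$ and suitable $\mu_+/\mu_-$. Equation (24) is an equality when $\mu_+=0$.

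For a pion without sea quarks, $n=1$ for both $u$ and $\bar d$. Result 5 then shows that these two cannot saturate the momentum sum rule.

Equation (25) also gives the amount by which the twist-4 sum rule fails on $x>0$, whenever the integrals converge:

$$
\int_0^1dx\,(f_1-f_3)=\int\alpha c\,(d\mu_+-d\mu_-)=\int d^2\mathbf k_\perp\,\tau f^\perp(0,\mathbf k_\perp^2). \tag{26}
$$

Without sea quarks, this is the strength required of the $\delta(x)$ zero-mode term discussed in Ref. [2].

### E. Light-cone quark model and light-front holographic model

In both models of Ref. [1], the normalized valence TMD of either meson has the form

$$
f_1^{\rm val}=\mathcal P(x,\mathbf k_\perp^2)\,\exp\Big(-\frac{M_0^2}{\omega^2}\Big),\qquad M_0^2=\frac{\mathbf k_\perp^2+m_q^2}{x}+\frac{\mathbf k_\perp^2+m_{\bar q}^2}{1-x}. \tag{27}
$$

Here $\omega=2\beta$ in the LCQM and $\omega=\kappa$ in the LFHM, where $\beta$ and $\kappa$ are the scale parameters of the wave functions. The prefactor $\mathcal P$ is positive and bounded above and below by powers of $M_0$. The wave functions of Refs. [4, 5] give the same form.

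**Result 6.** *No admissible correlator, with any $m_X>0$, has $f_1=f_1^{\rm val}$.*

*Proof.* Let $t=\mathbf k_\perp^2\to\infty$ at fixed $x$. Then $a_0=(ym_X^2/t)\,[1+O(1/t)]$. Up to terms of order $\ln t$, the logarithms of the first and last members of Eq. (20) are

$$
-\frac{t}{xy\,\omega^2}\qquad\text{and}\qquad-\frac{m_{\bar q}^2}{m_X^2}\,\frac{t}{y\,\omega^2}.
$$

Equation (20) therefore fails at large $t$ whenever $x<m_X^2/m_{\bar q}^2$. For $m_X=m_{\bar q}$ it fails at every $x$. ∎

This argument involves only $f_1$ at $x>0$, so neither tilde terms nor zero modes can remove the conflict. The valence distribution can, however, be one component of an admissible TMD.

To construct such TMDs, we use spectator correlators of the type studied in Ref. [15] and fix their vertex function from $f_1^{\rm val}$. Let $p=P-k$, $m_X=m_{\bar q}$ and $E=P\cdot p/M$, and take

$$
\Phi=Z\,G(E)\,\Gamma\;\Theta(p^0)\,\delta(p^2-m_{\bar q}^2). \tag{28}
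$$

We consider two Dirac structures:

$$
\Gamma_{\rm I}=\gamma\!\cdot\!P+\epsilon M\quad(|\epsilon|\le1),\qquad
\Gamma_{\rm II}=(\gamma\!\cdot\!k+m_q)(\gamma\!\cdot\!p+m_{\bar q})(\gamma\!\cdot\!k+m_q).
$$

The first satisfies Eq. (4). The second is a spin sum of $\chi\bar\chi$ with $\chi=(\gamma\cdot k+m_q)\gamma_5v(p)$, which is the LCQM spin structure with the instantaneous part of the propagator retained. Both correlators are thus admissible for $G\ge0$.

Put $\delta m=m_q-m_{\bar q}$, $\Delta=M^2-(\delta m)^2$ and $D=m_q^2-k^2=x(M_0^2-M^2)$. Expanding the product gives

$$
\Gamma_{\rm II}=D\,\gamma\!\cdot\!P+\Delta\,\gamma\!\cdot\!k+m_q\Delta+\delta m\,D .
$$

The $k^-$ integral of the delta function is $1/(yP^+)$. Hence $f_1=ZwG(E)$, with $w_{\rm I}=1/y$ and $w_{\rm II}=x[M_0^2-(\delta m)^2]/y$. We choose

$$
G(E)=\sup_{E(x,\mathbf k_\perp)=E}\ \frac{f_1^{\rm val}}{w},\qquad Z^{-1}=\int dx\,d^2\mathbf k_\perp\,w\,G . \tag{29}
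$$

Since $1/w$ is bounded and $M_0^2\ge2ME-M^2$, the function $G$ decays exponentially. The integral converges because $d^2\mathbf k_\perp=2\pi yM\,dE$ and $yw$ grows at most linearly with $E$.

By construction, $f_1$ obeys the number sum rule and $f_1\ge Zf_1^{\rm val}$ everywhere. The remainder thus has the sign required of a contribution from higher Fock states. Result 6 implies $Z<1$.

The higher-twist TMDs follow from Eq. (2). **Set I** is

$$
e=\epsilon f_1,\qquad f^\perp=0,\qquad f_3=f_1 . \tag{30}
$$

It satisfies the number sum rule, the twist-4 sum rule, the qLIR and all positivity conditions together, at the physical mass and without a zero mode.

With $\xi=\Delta/[M_0^2-(\delta m)^2]$, **Set II** is

$$
\begin{aligned}
xe&=\frac{\xi m_q+(1-\xi)\,x\,\delta m}{M}\,f_1,\qquad xf^\perp=\xi f_1,\\
x^2f_3&=\Big[\xi\,\frac{\mathbf k_\perp^2+m_q^2}{M^2}+(1-\xi)\,x\Big(x-\frac{\Delta}{M^2}\Big)\Big]f_1 .
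\end{aligned} \tag{31}
$$

This set has no new parameter, and it needs a zero mode in the twist-4 sum rule. The WW relations correspond to $\xi=1$, that is, to $M_0=M$. For the pion, Eq. (31) multiplies the WW expressions for $e$, $f^\perp$ and $f_3$ by $\xi$, $\xi$ and $\xi^2$, with $\xi=M^2/M_0^2$.

## III. NUMERICAL RESULTS

The numbers below come from inserting parameters into the closed formulas above. We use $M_\pi=0.140$ GeV, $M_K=0.494$ GeV and $m_X=m_{\bar q}$, with the constituent masses of Ref. [1].

**Table I.** Upper bounds on $xf^\perp/f_1$, rounded upward. The WW value is 1.

| Parton | Model | $m_X$ (GeV) | All $x,\mathbf k_\perp$: Eq. (15) | $x=0.5$, $\mathbf k_\perp^2=0.1$ GeV²: Eq. (14) |
|---|---|---|---|---|
| $u$ in $\pi^+$ | LCQM | 0.200 | 0.143 | 0.036 |
| $u$ in $\pi^+$ | LFHM | 0.330 | 0.048 | 0.024 |
| $u$ in $K^+$ | LCQM | 0.556 | 0.271 | 0.168 |
| $u$ in $K^+$ | LFHM | 0.500 | 0.423 | 0.198 |
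| $\bar s$ in $K^+$ | LCQM | 0.200 | – | 0.481 |
| $\bar s$ in $K^+$ | LFHM | 0.330 | – | 0.337 |

For the pion, $\tilde f^\perp$ must cancel at least 85% (LCQM) or 95% (LFHM) of the WW term at every point. A large cancellation is needed even if the threshold is lowered. At the point in the last column, the threshold-independent bound in Eq. (14) is 0.049 for the pion. Set II gives 0.023 there in the LFHM, close to the largest allowed value.

For the pion with $n=1$, Eq. (24) and $\langle x^2\rangle<\frac12$ give $\int dx\,x^2\tilde f_3<-1.0$ in the LCQM and $\int dx\,x^2\tilde f_3<-4.5$ in the LFHM. The WW relation at twist-4 is thus excluded on its own.

The weight of the valence component is limited as well. The LCQM pion PDF is proportional to $xy\exp[-m_q^2/(\omega^2xy)]$. It is therefore symmetric and at least $3/2$ at $x=\frac12$. Take any admissible $f_1\ge Zf_1^{\rm val}$ with $n=1$, and use Eq. (21) with $y'=\frac12$ on the range $x<\frac12$. This gives

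$$
1\ge Z\Big[\frac12+\frac34\,\frac{r^2-3/8}{r^2-1/4}\Big],
$$

so that $Z<0.84$.

### Transverse dependence of TMDs

For the LFHM pion, Ref. [1] quotes $\langle\mathbf k_\perp^2\rangle^{1/2}=0.27$ GeV. At this width, Eq. (22) allows $\langle x\rangle$ to be at most about 0.31, compared with the valence value 0.5. With $n=1$, Eq. (23) gives $M|\int dx\,xe|<0.16$ GeV, compared with the WW value $m_q=0.33$ GeV.

In the limit $M\to0$, Eq. (20) reduces to

$$
\int_{|\mathbf k'_\perp|>|\mathbf k_\perp|}d^2\mathbf k'_\perp\,f_1(x,\mathbf k_\perp'^2)\ \ge\ f_1\!\left(\frac{\mathbf k_\perp^2+x\,m_X^2}{\mathbf k_\perp^2+m_X^2}\right), \tag{32}
$$

where the right side is the collinear PDF. A PDF that falls as $(1-x)^\nu$ therefore forces the integrated tail to fall no faster than $|\mathbf k_\perp|^{-2\nu}$ at every $x$. This excludes a Gaussian tail for such a PDF. For example, $f_1(x)=3(1-x)^2$ has the narrowest TMD

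$$
f_{1*}=\frac{6(1-x)^2\,m_X^4}{\pi(\mathbf k_\perp^2+m_X^2)^3}.
$$

## IV. CONCLUSION

We have found the general form of the T-even TMDs of a spin-0 meson up to twist-4 for a covariant, positive correlator with a spectator threshold. Equations (10) and (11) strengthen $f_1\ge0$ and $f_3\ge0$ to a complete set of pointwise inequalities. Result 3 decides which PDFs can occur, and Eq. (19) gives the narrowest TMDs for each of them.

For the pion, the interaction-dependent part of $f^\perp$ must cancel most of the WW term, and two valence quarks cannot carry all the momentum. Equations (29)–(31) give pion and kaon TMDs that contain the LCQM and LFHM distributions and respect covariance, positivity and the qLIR.

The results have three limitations.

- They concern quark models without gauge links. In QCD the Wilson line introduces an additional direction, so the bounds need not hold there. They also need not hold in light-cone-gauge calculations with gluons [6, 7], or in truncations and regularizations that give up positivity.
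- The sufficiency statements assert that an admissible correlator exists. They do not construct a local field theory that produces it.
- A valence wave function does not determine the higher-twist TMDs uniquely, as Sets I and II show. Further dynamical input is needed to choose among the solutions (6).
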